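\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\re}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pd}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\HH}{\mathcal{H}^{N-1}}
\newcommand{\intO}{\int_{\Omega}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Hardy's inequality and quasihyperbolic volume]{Hardy's inequality in a limiting case and a sharp volume comparison on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how large the best constant $c_p(s,\Omega)$ in Hardy's inequality
$\intO d^{p-s}|\nabla u|^p\,dx \ge c_p(s,\Omega)\intO d^{-s}|u|^p\,dx$
can be, where $\Omega\subsetneq\re^N$ is an arbitrary domain and $d$ is the distance to its boundary.
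In the limiting case $s=N$, the measure on the right is the quasihyperbolic volume.
We prove that a quasihyperbolic ball in any domain has volume at most that of the quasihyperbolic ball of the same radius about the center of a Euclidean ball, with equality only in that case.
It follows that $c_p(s,\Omega)\le((s-1)/p)^p$ for all $s\ge N$ and $p\ge1$.
We also settle Avkhadiev's problem of whether $c_p(2,\Omega)\le((N-2)/p)^p$ for all $p\ge1$.
This is true for $N\ge4$ and false for $N=3$.
\end{abstract}

\subjclass[2020]{Primary 26D10; Secondary 30F45, 35A23.}
\keywords{Hardy's inequality, best constants, quasihyperbolic metric, volume comparison.}

\maketitle

\section{Introduction}

For $1\le p<\infty$ and $s>1$, Hardy's inequality on the half-line reads
\[
	\int_0^\infty t^{p-s}|u'(t)|^p\,dt\ge\Big(\frac{s-1}{p}\Big)^p\int_0^\infty t^{-s}|u(t)|^p\,dt,
	\qquad u\in C_0^\infty(0,\infty),
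\]
and its constant cannot be improved.
On a domain $\Omega\subsetneq\re^N$, $N\ge2$, the role of $t$ is taken by $d(x)=\dist(x,\pd\Omega)$, and the best constant is
\begin{equation}\label{cps}
	c_p(s,\Omega)=\inf_{u\in C_0^\infty(\Omega),\,u\not\equiv0}Q(u),
	\qquad
	Q(u)=\frac{\intO d^{p-s}|\nabla u|^p\,dx}{\intO d^{-s}|u|^p\,dx}.
\end{equation}
There are two classical models.
On convex domains $c_p(s,\Omega)=((s-1)/p)^p$, see \cite{MMP}, \cite{MS}, \cite{Av06}.
On $\re^N\setminus\{0\}$ the value is $(|N-s|/p)^p$, which vanishes in the limiting case $s=N$.

When $p=s=N$, the inequality with a point singularity is recovered on bounded domains by using the weight $(|x|\log(R/|x|))^{-N}$, where $R=\sup_\Omega|x|$; see \cite{II}.
Byeon and Takahashi \cite{BT} studied its best constant on general domains.
They showed that it equals $((N-1)/N)^N$ if $0\in\Omega$, or if an interior sphere condition holds at a boundary point with $|x|=R$.
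They also showed that it can be strictly larger for nonsmooth domains.

Whether an irregular boundary can raise the constant \eqref{cps} is an older question, raised by Davies \cite{Davies} and by Marcus, Mizel and Pinchover \cite{MMP}.
If $\pd\Omega$ is regular enough at one point, then $c_p(s,\Omega)\le((s-1)/p)^p$, see \cite{MMP}, \cite{AS}.
Without any regularity, the two models suggest the bound
\begin{equation}\label{bound}
	c_p(s,\Omega)\le\Big(\frac{\max\{s-1,\,N-s\}}{p}\Big)^p .
\end{equation}
Recently Yessirkegenov \cite{Y} proved Davies' conjecture and obtained \eqref{bound} for $p=s>1$, where the numerator of $Q$ carries no weight.
Since $p\,c_p(s,\Omega)^{1/p}$ is nondecreasing in $p$ by H\"older's inequality, this gives \eqref{bound} for $p\le s$.
For $s=2$ and $N\ge3$, the validity of \eqref{bound} for all $p\ge1$ is Problem 8 of Avkhadiev \cite{Av21}, see also \cite[\S1.6]{Y}.
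In \cite{Y} it is proved for $p\le(N+1)/2$, and the planar analogue is proved for $p\le2$.
The other exponents are left open there in general.

Our main purpose is to treat all exponents $p$ at once in the limiting case $s=N$, through a geometric theorem in which $p$ does not appear.
Let
\[
	k_\Omega(x,y)=\inf_\gamma\int_\gamma\frac{|dz|}{d(z)}
\]
be the quasihyperbolic distance, where $\gamma$ runs over the rectifiable curves joining $x$ and $y$ in $\Omega$.
Its volume element is $d^{-N}dx$.
We prove that for every domain $\Omega$, every $x_0\in\Omega$ and every $R>0$,
\begin{equation}\label{main}
	\int_{\{k_\Omega(x_0,\cdot)<R\}}\frac{dx}{d(x)^N}\le\omega_{N-1}\int_0^R(e^t-1)^{N-1}\,dt,
\end{equation}
with equality if and only if $\Omega$ is a Euclidean ball centered at $x_0$ (Theorem \ref{theorem-volume}).
Thus the volume entropy of the quasihyperbolic metric never exceeds $N-1$, the value for hyperbolic space.
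The reason is that every quasihyperbolic sphere is a Lipschitz image of a subset of the round sphere, with a sharp Lipschitz bound (Theorem \ref{theorem-sphere}).

Inequality \eqref{main} has the form of Bishop's comparison theorem, but that theorem is not available, since the quasihyperbolic metric has in general no lower curvature bound (see \cite{IP}).
The closest earlier result we know is due to Zhang, Kl\'en, Suomala and Vuorinen \cite{ZKSV}.
They computed the volume for the Euclidean ball, and bounded it by $Ce^{qR}$ for large $R$ when $\pd\Omega$ is compact and Ahlfors $q$-regular, with $C$ depending on the domain and on $x_0$.
Inequality \eqref{main} shows that the exponent $N-1$ persists however large the boundary is.

From \eqref{main} we deduce \eqref{bound} for all $s\ge N$ and $p\ge1$, even for test functions supported near a prescribed boundary point (Theorem \ref{theorem-hardy}).
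The new range is $p>s$.
For $s\le N/2$, the bound \eqref{bound} also holds for all $p$, by an elementary test function (Theorem \ref{theorem-small}).
Between these ranges it can fail.
For $s=(N+1)/2$, where the two model constants coincide, we construct in every dimension a domain which violates \eqref{bound} for all large $p$ (Theorem \ref{theorem-failure}).
For $s=2$ these results cover all dimensions:
\begin{itemize}
\item If $N=2$, then $c_p(2,\Omega)\le p^{-p}$ for all $\Omega$ and all $p\ge1$.
\item If $N=3$, there is a domain with $c_p(2,\Omega)>p^{-p}$ for all large $p$.
\item If $N\ge4$, then $c_p(2,\Omega)\le((N-2)/p)^p$ for all $\Omega$ and all $p\ge1$.
\end{itemize}
This answers Avkhadiev's problem in each dimension, together with its planar analogue.

The paper is arranged as follows.
In \S2 we prove Theorems \ref{theorem-sphere} and \ref{theorem-volume}, and apply the former to the dimension of the boundary.
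In \S3 and \S4 we prove \eqref{bound} for $s\ge N$ and for $s\le N/2$, respectively.
In \S5 we construct the counterexample.
The equality case of \eqref{main} is treated in the Appendix.

We end this section with some notation.
The open Euclidean ball with center $x$ and radius $r$ is $B(x,r)$, and $B_r=B(0,r)$.
We write $\HH$ for the $(N-1)$-dimensional Hausdorff measure, and $\omega_{N-1}=\HH(S^{N-1})$.
When a base point $x_0\in\Omega$ is fixed, we put
\[
	k(x)=k_\Omega(x_0,x),\qquad \Sigma_R=\{k=R\},\qquad V(R)=\int_{\{k<R\}}d^{-N}dx .
\]
By mollification, Lipschitz functions with compact support in $\Omega$ are admissible in \eqref{cps}.
The letter $C$ denotes constants whose value is unimportant.

\section{Quasihyperbolic spheres and balls in general domains}

In this section we prove the comparison theorem.
Any two points of $\Omega$ are joined by a quasihyperbolic geodesic \cite{GO}.
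We parametrize geodesics by quasihyperbolic length, so that $|\gamma'|=d(\gamma)$ a.e.
Since $d$ is $1$-Lipschitz, integration along a geodesic gives
\begin{equation}\label{basic}
	e^{-k(x)}\le\frac{d(x)}{d(x_0)}\le e^{k(x)},\qquad |x-x_0|\le(e^{k(x)}-1)\,d(x_0),
\end{equation}
and integration along a segment gives
\begin{equation}\label{inner}
	k_\Omega(x,y)<t\quad\text{if}\quad|x-y|<(1-e^{-t})\,d(x).
\end{equation}
In particular, the sets $\{k\le R\}$ are compact in $\Omega$.
The function $k$ is locally Lipschitz, and $|\nabla k|=1/d$ a.e.

\begin{theorem}\label{theorem-sphere}
Let $\Omega\subsetneq\re^N$ be a domain, $x_0\in\Omega$ and $R>0$.
There are a closed set $A\subset S^{N-1}$ and a surjection $\Theta:A\to\Sigma_R$ such that
\begin{equation}\label{lip}
	|\Theta(\alpha)-\Theta(\beta)|\le(e^R-1)\sqrt{d(\Theta(\alpha))\,d(\Theta(\beta))}\;|\alpha-\beta|
\end{equation}
for all $\alpha,\beta\in A$.
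\end{theorem}

For $\Omega=B_1$ and $x_0=0$, equality holds in \eqref{lip} with $\Theta(\alpha)=(1-e^{-R})\alpha$.
In the proof we inscribe Euclidean balls along the geodesics, and let their union grow with the clock $\log(de^k)$ instead of $k$.
We then follow the boundary of the union backwards.
The discrete scheme is akin to Moreau's catching-up algorithm \cite{Moreau}, run in reverse.
The contraction estimate \eqref{angle} is of the kind used in Kneser's lemma on parallel sets \cite{Kneser}.

\begin{proof}
By translation and dilation we may assume $x_0=0$ and $d(0)=1$.
We first show that, given $z_1,\dots,z_n\in\Sigma_R$, there are $\theta_1,\dots,\theta_n\in S^{N-1}$ with
\begin{equation}\label{finite}
	|z_a-z_b|\le(e^R-1)\sqrt{d(z_a)d(z_b)}\;|\theta_a-\theta_b|\qquad\text{for all }a,b.
\end{equation}

\smallskip\noindent
{\it Step 1. Balls along geodesics.}
Let $\gamma_i:[0,R]\to\Omega$ be a geodesic from $0$ to $z_i$.
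Fix $\e\in(0,R)$ and put
\[
	d_i(t)=d(\gamma_i(t)),\qquad r_i(t)=(1-e^{t-R})d_i(t),\qquad \tau_i(t)=\log d_i(t)+(1+\e)t .
\]
By \eqref{inner}, the ball $B(\gamma_i(t),r_i(t))$ lies in $\{k<R\}$.
Hence it contains none of the points $z_1,\dots,z_n$.
We have $\tau_i(0)=0$, and $\e\le\tau_i'\le2+\e$ a.e.\ because $|d_i'|\le d_i$.
The key computation is
\begin{equation}\label{key}
	|\gamma_i'|+r_i'=(1-e^{t-R})(d_i+d_i')=r_i\Big(1+\frac{d_i'}{d_i}\Big)\le r_i\,\tau_i'\quad\text{a.e.}
\end{equation}

\smallskip\noindent
{\it Step 2. Discretization.}
Let $h>0$ be small and $J_i=\lfloor\tau_i(R-\e)/h\rfloor$.
For $0\le j\le J_i$, let $x_{i,j}$ and $r_{i,j}$ be the values of $\gamma_i$ and $r_i$ at the time when $\tau_i=jh$, and put $B_{i,j}=B(x_{i,j},r_{i,j})$.
On $[0,\tau_i(R-\e)]$, each $\log r_i$ is a Lipschitz function of $\tau_i$.
Let $L$ be a common Lipschitz constant, which does not depend on $h$.
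We set $\mu=he^{Lh}$ and assume $\mu<1$.
Integrating \eqref{key} between two consecutive times, we get
\[
	|x_{i,j}-x_{i,j-1}|+r_{i,j}-r_{i,j-1}\le\mu\,r_{i,j},
\]
that is,
\begin{equation}\label{shrink}
	B\big(x_{i,j},(1-\mu)r_{i,j}\big)\subset B_{i,j-1}\qquad(1\le j\le J_i).
\end{equation}
Since $|\gamma_i'|\le e^R$ and $\tau_i'\ge\e$, we also have
\begin{equation}\label{last}
	|z_i-x_{i,J_i}|\le\eta:=e^R(\e+h/\e).
\end{equation}
Let $O_j$ be the union of the balls $B_{i,l}$ with $1\le i\le n$ and $l\le\min\{j,J_i\}$.
These open sets increase with $j$ and contain no $z_i$.
Moreover $O_0=B(0,1-e^{-R})$.

\smallskip\noindent
{\it Step 3. Sweeping backwards.}
Let $J=1+\max_iJ_i$.
We define points $y_i^j$ for $j=J,J-1,\dots,0$ in such a way that
\[
	y_i^j=z_i\quad\text{for }j>J_i,\qquad y_i^j\in\pd O_j\quad\text{for }j\le J_i .
\]
In either case $y_i^j\notin O_j$.

For $j=J_i$, let $y_i^{J_i}$ be a point of $\ol{O_{J_i}}$ nearest to $z_i$.
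It belongs to $\pd O_{J_i}$, and $|y_i^{J_i}-z_i|\le\eta$ by \eqref{last}.

Suppose that $1\le j\le J_i$ and that $y_i^j\in\pd O_j$ has been defined.
If $y_i^j\in\ol{O_{j-1}}$, then $y_i^j\in\pd O_{j-1}$, and we put $y_i^{j-1}=y_i^j$.
Otherwise $y_i^j$ lies on the boundary of some ball $B_{l,j}$, whose center we call $c_i$.
We then move $y_i^j$ towards $c_i$ until it first meets $\ol{O_{j-1}}$.
By \eqref{shrink}, the resulting point is
\[
	y_i^{j-1}=y_i^j-\mu_i(y_i^j-c_i)\in\pd O_{j-1}\qquad\text{with }0<\mu_i\le\mu .
\]
We put $\mu_i=0$ at every step at which no move of this last kind is made.

Now fix a step $j$ and two indices $a,b$, and put $v=y_a^j-y_b^j$.
Suppose $\mu_a>0$.
Then $y_a^j$ lies on the boundary of a ball with center $c_a$ which is contained in $O_j$, while $y_b^j\notin O_j$.
Hence $|y_b^j-c_a|^2\ge|y_a^j-c_a|^2$, which is the same as
\begin{equation}\label{angle}
	(y_a^j-c_a)\cdot v\le\tfrac12|v|^2 .
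\end{equation}
In the same way, $(y_b^j-c_b)\cdot(-v)\le\frac12|v|^2$ if $\mu_b>0$.
Therefore the vector
\[
	v'=v-\mu_a(y_a^j-c_a)+\mu_b(y_b^j-c_b)
\]
satisfies $v'\cdot v\ge(1-\frac{\mu_a+\mu_b}{2})|v|^2$, and so
\[
	|v'|\ge\sqrt{(1-\mu_a)(1-\mu_b)}\;|v| .
\]
We have $y_a^{j-1}-y_b^{j-1}=v'$, except for an error of length at most $\eta$ when $j=J_a+1$, and another one when $j=J_b+1$.
The number $\mu_i$ is nonzero in at most $J_i$ steps.
Iterating over $j$, we obtain
\begin{equation}\label{iterated}
	|y_a^0-y_b^0|\ge(1-\mu)^{(J_a+J_b)/2}|z_a-z_b|-2\eta .
\end{equation}

\smallskip\noindent
{\it Step 4. Passage to the limit.}
The points $y_i^0$ lie on the sphere $\pd O_0$ of radius $1-e^{-R}$.
As $h\to0$,
\[
	(1-\mu)^{J_i}\to e^{-\tau_i(R-\e)}\ge e^{-\tau_i(R)}=\frac{e^{-(1+\e)R}}{d(z_i)} .
\]
We let $h\to0$ and then $\e\to0$ in \eqref{iterated}, along subsequences for which the points $y_i^0$ converge.
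Writing the limits as $(1-e^{-R})\theta_i$, we get
\[
	(1-e^{-R})|\theta_a-\theta_b|\ge\frac{e^{-R}|z_a-z_b|}{\sqrt{d(z_a)d(z_b)}},
\]
which is \eqref{finite}.

Finally, take a dense sequence $\{z_i\}$ in $\Sigma_R$.
A diagonal argument gives a sequence $\{\theta_i\}$ for which \eqref{finite} holds for all $a,b$.
The map $\theta_i\mapsto z_i$ is well defined and Lipschitz, so it extends to a map $\Theta$ on $A=\ol{\{\theta_i\}}$ satisfying \eqref{lip}.
The image $\Theta(A)$ is compact and dense in $\Sigma_R$, hence equal to $\Sigma_R$.
\end{proof}

\begin{theorem}\label{theorem-volume}
For every domain $\Omega\subsetneq\re^N$, every $x_0\in\Omega$ and every $R>0$,
\begin{equation}\label{area}
	\int_{\Sigma_R}d^{1-N}\,d\HH\le\omega_{N-1}(e^R-1)^{N-1}
\end{equation}
and
\begin{equation}\label{volume}
	V(R)\le V_0(R):=\omega_{N-1}\int_0^R(e^t-1)^{N-1}dt .
\end{equation}
Equality holds in \eqref{volume} for some $R>0$ if and only if $\Omega=B(x_0,d(x_0))$.
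\end{theorem}

\begin{proof}
Fix $q>1$ and put $E_l=\Sigma_R\cap\{q^l\le d<q^{l+1}\}$ for $l\in\mathbb{Z}$.
The sets $\Theta^{-1}(E_l)$ are disjoint Borel subsets of $S^{N-1}$.
By \eqref{lip}, the map $\Theta$ sends $\Theta^{-1}(E_l)$ onto $E_l$ with Lipschitz constant at most $(e^R-1)q^{l+1}$.
Thus
\[
	\int_{E_l}d^{1-N}d\HH\le q^{N-1}(e^R-1)^{N-1}\,\HH(\Theta^{-1}(E_l)).
\]
Summing over $l$ and letting $q\downarrow1$, we obtain \eqref{area}.
Since $|\nabla k|=1/d$ a.e., the coarea formula gives
\[
	V(R)=\int_0^R\int_{\Sigma_t}d^{1-N}\,d\HH\,dt .
\]
Hence $V_0-V$ is nonnegative and nondecreasing.

For $\Omega=B_1$ and $x_0=0$ we have $k(x)=-\log(1-|x|)$, and so $V=V_0$.
If $\Omega$ is not a ball centered at $x_0$, then $V(t)<V_0(t)$ for small $t>0$, as we show in the Appendix.
By monotonicity, $V(R)<V_0(R)$ for all $R>0$.
\end{proof}

Theorem \ref{theorem-sphere} also controls the size of the boundary.
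The next statement complements the bound $N-c_N\beta^{N-1}$ of Koskela and Rohde \cite{KR}.
It gives an explicit bound which tends to $N-1$ as $\beta\to1$.

\begin{corollary}\label{cor-dim}
Suppose that $k(x)\le\beta^{-1}\log(1/d(x))+C$ in $\Omega$ for some $\beta\in(0,1]$.
Then the upper Minkowski dimension of $\pd\Omega$ is at most $(N-1)/\beta$.
\end{corollary}

\begin{proof}
We have $d\le Ce^{-\beta k}$.
So the part of a geodesic from $x_0$ lying beyond $\Sigma_R$ has Euclidean length at most $Ce^{-\beta R}$, and $\pd\Omega$ lies within this distance of $\Sigma_R$.
The map $\Theta$ is $Ce^{(1-\beta)R}$-Lipschitz.
Covering $S^{N-1}$ by $Ce^{(N-1)R}$ sets of diameter $e^{-R}$, we obtain a cover of $\pd\Omega$ by the same number of sets of diameter at most $Ce^{-\beta R}$.
\end{proof}

\section{Hardy's inequality for the case $s\ge N$}

In this section we pass from volume growth to the best constant, by the argument that Brooks \cite{Brooks} used for the bottom of the spectrum.
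Because \eqref{volume} does not depend on the domain or on the base point, the conclusion is uniform and local.

\begin{theorem}\label{theorem-hardy}
Let $s\ge N$ and $1\le p<\infty$.
For every $\e>0$ there is $R=R(N,p,s,\e)$ with the following property.
For every domain $\Omega\subsetneq\re^N$ and every $x_0\in\Omega$, some Lipschitz function $u\not\equiv0$ supported in $\{k\le R\}$ satisfies
\[
	Q(u)\le\Big(\frac{s-1}{p}\Big)^p+\e .
\]
Consequently
\[
	\max_{\Omega\subsetneq\re^N}c_p(s,\Omega)=\Big(\frac{s-1}{p}\Big)^p ,
\]
and the upper bound remains true if the test functions in \eqref{cps} are required to be supported in a given neighborhood of a given point of $\pd\Omega$.
\end{theorem}

\begin{proof}
By dilation we may assume $d(x_0)=1$.
Let $\|\cdot\|$ be the norm of $L^p(\Omega,d^{-s}dx)$.
By \eqref{basic} and \eqref{volume},
\[
	\int_{\{k<R\}}d^{-s}dx\le e^{(s-N)R}\,V(R)\le\omega_{N-1}e^{(s-1)R}.
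\]
Fix $\la>s-1$ and put
\[
	w=e^{-\la k/p}\,\mathbf{1}_{\{k<R\}},\qquad u=\big(e^{-\la k/p}-e^{-\la R/p}\big)_+ .
\]
Then $d|\nabla u|=(\la/p)w$ a.e., and $\|w-u\|^p\le\omega_{N-1}e^{-(\la-s+1)R}$.
On $B(x_0,1/2)$ we have $k<\log2$ and $d<3/2$.
Hence $\|w\|\ge c(N,p,s,\la)>0$ for $R\ge1$.
For large $R$ it follows that
\[
	Q(u)^{1/p}=\frac{\la}{p}\,\frac{\|w\|}{\|u\|}\le\frac{\la}{p}\Big(1-Ce^{-(\la-s+1)R/p}\Big)^{-1},
\]
with $C=C(N,p,s,\la)$.
Taking $\la$ close to $s-1$ and then $R$ large, we get the first assertion.
The maximum is attained by convex domains.

By \eqref{basic}, the support of $u$ lies in $B(x_0,e^Rd(x_0))$.
Since $R$ does not depend on $x_0$, this ball shrinks to $y\in\pd\Omega$ as $x_0\to y$.
This proves the last assertion.
\end{proof}

\begin{remark}
The case $N=s=p=2$ gives a new proof of Davies' conjecture in the plane, in its local form, which uses no differential equation.
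\end{remark}

\section{Hardy's inequality for the case $s\le N/2$}

For small $s$ the punctured space is extremal.
Here a function of $d$ with a slowly varying cutoff is enough.

\begin{theorem}\label{theorem-small}
Let $0\le s\le N$ and $1\le p<\infty$.
Then for every domain $\Omega\subsetneq\re^N$,
\[
	c_p(s,\Omega)\le\Big(\frac{\max\{s,\,N-s\}}{p}\Big)^p .
\]
In particular, $\max_\Omega c_p(s,\Omega)=((N-s)/p)^p$ for $s\le N/2$.
\end{theorem}

\begin{proof}
We may assume $0\in\pd\Omega$, so that $d(x)\le|x|$.
Fix $b>\max\{s,N-s\}$.
For $L\ge1$ put
\[
	g=\min\{d^b,d^{-b}\}\Big(1+\frac{|x|}{L}\Big)^{-N-1},\qquad q=\frac{d}{L+|x|}\le1,\qquad dm_L=g\,d^{-s}dx .
\]
Since $b>s$, the measure $m_L$ is finite, and $m_L(\Omega)\ge m_1(\Omega)>0$.
Also $d|\nabla\log g|\le b+(N+1)q$ a.e.

The cutoffs $\chi_j=\min\{1,(j-k)_+\}$ have compact support and satisfy $d|\nabla\chi_j|\le\mathbf{1}_{\{k\ge j-1\}}$.
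Testing \eqref{cps} with $g^{1/p}\chi_j$ and letting $j\to\infty$, we get
\[
	p\,c_p(s,\Omega)^{1/p}\le b+(N+1)\Big(\frac{1}{m_L(\Omega)}\intO q^p\,dm_L\Big)^{1/p}.
\]
For each $\e>0$, since $b+s>N$,
\[
	m_L(\{q>\e\})\le\int_{\re^N}\big(\e(L+|x|)\big)^{-b-s}dx\to0\qquad\text{as }L\to\infty .
\]
Therefore $p\,c_p(s,\Omega)^{1/p}\le b+(N+1)\e$.
We conclude by letting $\e\to0$ and $b\downarrow\max\{s,N-s\}$.
\end{proof}

\section{A domain whose constant exceeds both model values}

Throughout this section,
\[
	s=\frac{N+1}{2},\qquad\sigma=\frac{N-1}{2}=s-1=N-s ,
\]
so that the right-hand side of \eqref{bound} is $(\sigma/p)^p$.

\begin{theorem}\label{theorem-failure}
For every $N\ge2$ there are a domain $\Omega\subsetneq\re^N$ and constants $\la>\sigma$, $c>0$ such that
\[
	c_p(s,\Omega)\ge c\Big(\frac{\la}{p}\Big)^{p-1}\qquad\text{for all }p\ge1 .
\]
Hence \eqref{bound} fails for all large $p$.
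In particular, for $N=3$ we have $c_p(2,\Omega)>p^{-p}$ for all large $p$.
\end{theorem}

The domain will be the complement of an unbounded self-similar Cantor set.
Its first generation is placed on the boundary of a finite union of balls, which we construct first.

Let $W=\{x\in B_2:x_N<-1/2\}$.
We consider finite families of open balls which consist of $B_1$ and of balls with closure in $W$, and whose union $D$ is connected.
A point $\xi\in W$ is called \emph{regular} if it lies on the boundary of one ball of the family and outside the closures of all the others.
Let $\nu(\xi)$ be the inner unit normal at such a point.
For $t>0$ not exceeding the radius of that ball, put
\[
	f_t(\xi)=t\exp k_D\big(0,\xi+t\nu(\xi)\big).
\]
Since $\dist(\xi+t\nu(\xi),\pd D)=t$, integration along the normal shows that
\begin{equation}\label{monotone}
	f_{t'}(\xi)\le f_t(\xi)\qquad\text{for }t'\le t .
\end{equation}
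A \emph{configuration} $(D,\Gamma,t)$ consists of such a family, a compact set $\Gamma$ of regular points, and a number $t>0$ not exceeding any of the radii.
We define
\[
	Z(D,\Gamma,t)=\int_\Gamma f_t^{-\sigma}\,d\HH .
\]

Given a configuration, let $\rho>0$ be small enough.
Then for each $\xi\in\Gamma$, the ball $\ol B(\xi,30\rho)$ lies in $W$ and meets the closure of only one ball of the family.
Moreover $f_t^{-\sigma}$ varies by a factor of at most $2$ on $\Gamma\cap\ol B(\xi,30\rho)$.
The part of a sphere inside a ball of radius $a$ has area at most $\omega_{N-1}a^{N-1}$.
Hence every maximal $30\rho$-separated subset $\{\xi_j\}$ of $\Gamma$ satisfies
\begin{equation}\label{net}
	\sum_j\rho^{N-1}f_t(\xi_j)^{-\sigma}\ge c_N\,Z(D,\Gamma,t),
\end{equation}
where $c_N>0$ depends only on $N$.

\begin{proposition}\label{prop-unbounded}
The quantity $Z$ is unbounded on the set of configurations.
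\end{proposition}

\begin{proof}
There is a configuration with $D=B_1$ and $Z>0$.
So it suffices to show that $Z$ can always be multiplied by a factor greater than $1$ which depends only on $N$.
We do this by attaching small balls through narrow necks.

Let $(D,\Gamma,t)$ be given, and take $\rho<t$ and $\{\xi_j\}$ as above.
Let $\e\in(0,1/6)$, to be chosen depending only on $N$, and put $a=\e\rho$.
We add to the family the balls
\[
	U_j=B\big(\xi_j-(1-\e^2)\rho\,\nu(\xi_j),\,\rho\big)\subset B(\xi_j,2\rho),
\]
whose closures are disjoint.
Let $D'$ be the new union and $f'$ the corresponding function.

Fix $j$, write $\nu=\nu(\xi_j)$, and use coordinates centered at $\xi_j$.
Then
\[
	U_j=\{|x|^2+2(1-\e^2)\rho\,x\cdot\nu<(2-\e^2)a^2\}.
\]
The old ball with $\xi_j$ on its boundary contains $\{|x|^2<2\rho\,x\cdot\nu\}$ and is contained in $\{x\cdot\nu>0\}$.
From these descriptions we see that
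\[
	\ol{U_j}\cap\ol D\subset B(\xi_j,2a),\qquad B(\xi_j,a)\subset D'.
\]
Consequently $\dist(\xi_j+y\nu,\pd D')\ge\max\{|y|,a-|y|\}$ for $-\rho/2\le y\le t$.
Integrating along this axis, we find
\begin{equation}\label{neck}
	k_{D'}(\xi_j+t\nu,\,\xi_j-y\nu)\le\log\frac{16\,ty}{a^2}\qquad(a/2\le y\le\rho/2).
\end{equation}

Let $\zeta_j=\xi_j+\e a\nu\in\pd U_j$ and
\[
	\Gamma_j=\{\zeta\in\pd U_j:3a\le|\zeta-\zeta_j|\le\rho/2\}.
\]
The points of $\Gamma_j$ are regular for $D'$.
Take $\zeta\in\Gamma_j$ and put $\ell=|\zeta-\zeta_j|$.
Consider the two points of $U_j$ at depth $\ell$ on the inner normals at $\zeta_j$ and at $\zeta$.
They are at most $\ell$ apart, and the segment between them stays at distance at least $\ell$ from $\pd U_j$.
So their distance for $k_{D'}$ is at most $1$.
The first of them is $\xi_j-(\ell-\e a)\nu$.
By \eqref{monotone}, \eqref{neck} and $k_{D'}\le k_D$,
\[
	f'_a(\zeta)\le f'_\ell(\zeta)\le16e\,f_t(\xi_j)\,\frac{\ell^2}{a^2}.
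\]
Since $2\sigma=N-1$, we obtain
\[
	\int_{\Gamma_j}(f'_a)^{-\sigma}d\HH
	\ge\frac{a^{N-1}}{(16e f_t(\xi_j))^{\sigma}}\int_{\Gamma_j}\frac{d\HH(\zeta)}{|\zeta-\zeta_j|^{N-1}}
	\ge c_N'\,\frac{a^{N-1}}{f_t(\xi_j)^{\sigma}}\,\log\frac1{6\e},
\]
where $c_N'>0$ depends only on $N$.

The points of $\Gamma_0=\Gamma\setminus\bigcup_jB(\xi_j,2a)$ remain regular, and $f'_a\le f_t$ there.
On each part that was removed,
\[
	\int_{\Gamma\cap B(\xi_j,2a)}f_t^{-\sigma}d\HH\le2^N\omega_{N-1}\,a^{N-1}f_t(\xi_j)^{-\sigma}.
\]
Now choose $\e$ so that $c_N'\log(1/(6\e))\ge2^N\omega_{N-1}+1$, and let $\Gamma'=\Gamma_0\cup\bigcup_j\Gamma_j$.
By \eqref{net},
\[
	Z(D',\Gamma',a)\ge Z(D,\Gamma,t)+\sum_ja^{N-1}f_t(\xi_j)^{-\sigma}\ge(1+c_N\e^{N-1})\,Z(D,\Gamma,t).\qedhere
\]
\end{proof}

We also need an estimate along curves in which the dependence on $p$ is explicit.

\begin{proposition}\label{prop-path}
Let $G\subset\Omega$ be open and $\la,\varrho>0$.
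Suppose that $a$ and $b$ are joined in $G$ by a curve whose length for $k_\Omega$ is less than $T$.
Then there are $\delta_0>0$, $C>0$ and a compact set $E\subset G$ such that
\[
	e^{-\la T}\int_{B_\delta}|v(a+y)|^pdy\le\int_{B_\delta}|v(b+\varrho y)|^pdy+C\Big(\frac p\la\Big)^{p-1}\int_Ed^p|\nabla v|^pdx
\]
for all $\delta\le\delta_0$, $p\ge1$ and $v\in C^1(G)$.
\end{proposition}

\begin{proof}
Parametrize the curve as $\gamma:[0,T]\to G$, with $|\gamma'|\le\kappa\,d(\gamma)$ for some $\kappa<1$.
For $|y|\le\delta_0$ with $\delta_0$ small, the curves $\gamma_y(\tau)=\gamma(\tau)+\varrho^{\tau/T}y$ stay in a compact set $E\subset G$ and satisfy $|\gamma_y'|\le d(\gamma_y)$.
Put $\phi=|v\circ\gamma_y|$.
By Young's inequality,
\[
	(e^{\la\tau}\phi^p)'\ge e^{\la\tau}\big(\la\phi^p-p\,\phi^{p-1}|\phi'|\big)\ge-e^{\la T}\Big(\frac p\la\Big)^{p-1}(d^p|\nabla v|^p)(\gamma_y).
\]
We integrate over $\tau\in[0,T]$ and $y\in B_\delta$.
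For fixed $\tau$, the map $y\mapsto\gamma_y(\tau)$ is injective with Jacobian at least $\min\{1,\varrho\}^N$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-failure}]
By Proposition \ref{prop-unbounded}, we may fix a configuration $(D,\Gamma,t)$ with $c_NZ(D,\Gamma,t)>e^{17\sigma}$.
Let $r>0$ be small, and let $\{\xi_1,\dots,\xi_n\}$ be a maximal $30r$-separated subset of $\Gamma$.

\smallskip\noindent
{\it Step 1. The domain.}
Put $\Phi_i(x)=\xi_i+rx$.
The balls $\Phi_i(\ol{B_{10}})$ are disjoint and lie in $W\subset B_2$.
Let $K=\bigcup_i\Phi_i(K)$ be the compact attractor of these maps.
Then $K\subset W$ and $K\subset\bigcup_iB(\xi_i,2r)$.
We define
\[
	F=\bigcup_{j\ge0}\Phi_1^{-j}(K),\qquad\Omega=\re^N\setminus F .
\]
Let $\mathcal F$ be the set of maps $\Phi_1^{-j}\Phi_{i_1}\cdots\Phi_{i_l}$ with $j,l\ge0$, and let $r_\Phi$ be the dilation ratio of $\Phi\in\mathcal F$.

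By the disjointness above, $(\Phi,i)\mapsto\Phi\Phi_i$ is a bijection from $\mathcal F\times\{1,\dots,n\}$ onto $\mathcal F$.
For the same reason, the balls $\Phi(\ol{B_{10}})$ with a given ratio are disjoint, and $F\cap\Phi(\ol{B_{10}})=\Phi(K)$.
The balls $\Phi_1^{-j}(B_3)$ exhaust $\re^N$, so $F$ is closed.
Since $K\subset B_2$, we have
\begin{equation}\label{scaling}
	d(\Phi x)=r_\Phi\,d(x)=r_\Phi\dist(x,K)\qquad(x\in G:=\Omega\cap B_4,\ \Phi\in\mathcal F).
\end{equation}

The set $P=\ol{B_3}\setminus\bigcup_i\Phi_i(B_3)$ is a compact, connected subset of $G$ containing $0$.
Each point of $\Omega$ lies in some $\Phi(\ol{B_3})$, but not in such balls of arbitrarily small radius.
Hence $\Omega=\bigcup_{\Phi\in\mathcal F}\Phi(P)$.
Since $\Phi(P)$ and $\Phi\Phi_i(P)$ share a sphere, $\Omega$ is connected.

\smallskip\noindent
{\it Step 2. Curves from $0$ to $\Phi_i(0)$.}
Write $\nu_i=\nu(\xi_i)$.
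We join $0$ to $\Phi_i(0)$ in $G$ by three arcs, using $d\ge\dist(\cdot,\pd D)-2r$ in $D$.

The first arc is a geodesic of $D$ from $0$ to $\xi_i+t\nu_i$.
These geodesics stay in a compact subset of $D$ which does not depend on $r$.
So for small $r$, the length of this arc for $k_\Omega$ is at most $\log(f_t(\xi_i)/t)+1$.

The second arc is the segment from $\xi_i+t\nu_i$ to $\xi_i+3r\nu_i=\Phi_i(3\nu_i)$.
Its length is at most $\int_{3r}^t(y-2r)^{-1}dy\le\log(t/r)$.

The third arc is the image under $\Phi_i$ of the curve which goes from $3\nu_i$ to $(0,\dots,0,3)$ along a great circle of $\pd B_3$, and then straight to $0$.
Since $K\subset W$, we have $d\ge1$ on the circle and $d\ge1/2$ on the segment.
By \eqref{scaling}, this arc has length at most $3\pi+6<16$.

Thus the total length is less than $T_i=\log(f_t(\xi_i)/r)+17$.
By \eqref{net} with $\rho=r$,
\[
	\sum_ir^\sigma e^{-\sigma T_i}=e^{-17\sigma}\sum_ir^{N-1}f_t(\xi_i)^{-\sigma}>1 .
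\]
We now fix $r$, and choose $\la>\sigma$ such that
\begin{equation}\label{growth}
	\Lambda:=\sum_ir^\sigma e^{-\la T_i}>1 .
\end{equation}

\smallskip\noindent
{\it Step 3. Hardy's inequality.}
We apply Proposition \ref{prop-path} to the $n$ curves of Step 2, with $\varrho=r$.
This gives $\delta>0$ with $\ol{B_\delta}\subset G$, and a compact set $E\subset G$, such that
\begin{equation}\label{parent}
	e^{-\la T_i}\int_{B_\delta}|v|^p\le\int_{B_\delta}|v\circ\Phi_i|^p+C\Big(\frac p\la\Big)^{p-1}\int_Ed^p|\nabla v|^p
\end{equation}
for $v\in C^1(G)$ and $1\le i\le n$.
We apply it also, with $\varrho=1$, to curves joining the points of $P$ to $0$.
Covering $P$ by finitely many of the resulting balls, of radius at most $\delta$, and enlarging $E$, we get
\begin{equation}\label{tile}
	\int_P|v|^p\le C\int_{B_\delta}|v|^p+C\Big(\frac p\la\Big)^{p-1}\int_Ed^p|\nabla v|^p .
\end{equation}
Here and below, $C$ is independent of $p$.

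Let $u\in C_0^\infty(\Omega)$, and put
\[
	X=\sum_{\Phi\in\mathcal F}r_\Phi^\sigma\int_{B_\delta}|u\circ\Phi|^p,\qquad
	Y=\sum_{\Phi\in\mathcal F}r_\Phi^\sigma\int_Ed^p|\nabla(u\circ\Phi)|^p .
\]
By \eqref{scaling}, $d$ is comparable to $r_\Phi$ on $\Phi(E\cup P\cup\ol{B_\delta})$.
Together with the disjointness in Step 1, this shows that these sets have bounded overlap, and that both sums have only finitely many nonzero terms.
Since $\sigma=N-s$, a change of variables gives
\[
	Y\le C\intO d^{p-s}|\nabla u|^pdx,\qquad
	\intO d^{-s}|u|^pdx\le C\sum_{\Phi\in\mathcal F}r_\Phi^\sigma\int_P|u\circ\Phi|^p .
\]

We take $v=u\circ\Phi$ in \eqref{parent}, multiply by $(r\,r_\Phi)^\sigma$, and sum over $i$ and $\Phi$.
The result is
\[
	\Lambda X\le X+C(p/\la)^{p-1}Y .
\]
By \eqref{growth}, it follows that $X\le C(p/\la)^{p-1}Y$.
Summing \eqref{tile} in the same way, we conclude that
\[
	\intO d^{-s}|u|^pdx\le C\Big(\frac p\la\Big)^{p-1}\intO d^{p-s}|\nabla u|^pdx .
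\]
Since $\la>\sigma$, we have $C^{-1}(\la/p)^{p-1}>(\sigma/p)^p$ for all large $p$.
\end{proof}

\begin{remark}
The domain in Theorem \ref{theorem-failure} is unbounded, and we have not located the smallest $p$ for which \eqref{bound} fails.
Nor do we determine exactly which $s\in(N/2,N)$ admit \eqref{bound} for all $p$ and all $\Omega$.
\end{remark}

\appendix
\section{Appendix}

We complete the proof of Theorem \ref{theorem-volume} by showing that $V(t)<V_0(t)$ for small $t>0$, unless $\Omega$ is a ball centered at $x_0$.

\begin{proof}
Let $x_0=0$ and $d(0)=1$.
Put $M=\pd\Omega\cap S^{N-1}$ and $H(x)=\max_{\xi\in M}x\cdot\xi$.
We claim that
\begin{equation}\label{expansion}
	d(x)=1-H(x)+o(|x|)\qquad\text{as }x\to0 .
\end{equation}
The upper bound follows from $d(x)\le|x-\xi|$ for $\xi\in M$.
For the lower bound, let $\xi_x\in\pd\Omega$ be nearest to $x$.
Then $d(x)\ge1-x\cdot\xi_x/|\xi_x|$, and $\dist(\xi_x,M)\to0$ as $x\to0$.
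This proves \eqref{expansion}.

Let $x=\varrho\theta$ with $\theta\in S^{N-1}$, and let $\gamma:[0,\ell]\to\Omega$ be a geodesic from $0$ to $x$, now parametrized by Euclidean length.
Comparison with the segment gives $\varrho\le\ell\le\varrho+O(\varrho^2)$.
Thus
\[
	\int_0^\ell|\gamma'-\theta|^2\,d\tau=2(\ell-\varrho)=O(\varrho^2),
\]
and so $|\gamma(\tau)-\tau\theta|=O(\varrho^{3/2})$.
By \eqref{expansion},
\[
	k(x)\ge\varrho+\tfrac12H(\theta)\varrho^2+o(\varrho^2)
\]
uniformly in $\theta$.
Therefore $k(x)<t$ implies $\varrho\le t-\frac12H(\theta)t^2+o(t^2)$.
Integrating $d^{-N}=1+NH(\theta)\varrho+o(\varrho)$ in polar coordinates, we obtain
\[
	V(t)\le\frac{\omega_{N-1}}{N}\,t^N+\frac{N-1}{2(N+1)}\,t^{N+1}\int_{S^{N-1}}H\,d\HH+o(t^{N+1}).
\]
On the other hand,
\[
	V_0(t)=\frac{\omega_{N-1}}{N}\,t^N+\frac{N-1}{2(N+1)}\,\omega_{N-1}\,t^{N+1}+o(t^{N+1}).
\]
If $\Omega\ne B_1$, then $M\ne S^{N-1}$, because $\Omega$ is connected.
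Since $H\le1$ on $S^{N-1}$, and $H<1$ on the nonempty open set $S^{N-1}\setminus M$, we have $\int_{S^{N-1}}H\,d\HH<\omega_{N-1}$.
Hence $V(t)<V_0(t)$ for small $t>0$.
\end{proof}

\end{document}
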